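\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}_p^q}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A characterization of Fourier multipliers]{A characterization of Fourier multipliers for Hardy spaces and Wiener's lemma for Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier multipliers, Hardy spaces, Triebel-Lizorkin spaces, Wiener's lemma}

\begin{abstract}
We give a necessary and sufficient condition for a function to be a Fourier multiplier of $H^p(\R^d)$, $0<p\le 1$, and hence of $BMO$. It is a condition of H\"ormander type in which the power weight of the Sobolev norm is replaced by a general weight, one for each scale. The same condition describes the multipliers from $H^1$ to $L^t$, $1<t<2$, and the corresponding coefficient multipliers on the unit disc. For $0<p<1$ and $p\le q\le\infty$ we also prove that the spectrum of every multiplier of $\dot F_p^{0,q}$ is the closure of its range, and we determine the functions that operate on these multipliers.
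\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This paper describes all Fourier multipliers of the Hardy spaces $H^p$, $0<p\le1$, and studies the multiplier algebras of the Triebel-Lizorkin spaces $\dot F_p^{0,q}$. We write $S$ for the Schwartz class on $\R^d$, $e_\xi(x):=e^{2\pi i x\cdot\xi}$, $\widehat f(\xi):=\int f e_{-\xi}$, $f^\vee:=\widehat f(-\cdot)$, and $\jb{x}:=1+|x|$. The operator with symbol $m$ is $T_mf:=(m\widehat f)^\vee$.

Fix a smooth function $\varphi$ that equals $1$ for $1/2\le|\xi|\le2$ and is supported in $\{1/4\le|\xi|\le4\}$. By the theorem of H\"ormander \cite{Ho}, as extended by Calder\'on and Torchinsky \cite{CT}, $T_m$ is bounded on $H^p$, $0<p\le1$, when the Sobolev norms of the dyadic pieces of $m$ satisfy
\begin{equation}\label{hor}
\sup_{k\in\Z}\|m(2^k\cdot)\varphi\|_{L^2_s}<\infty\quad\text{for some } s>d/p-d/2 .
\end{equation}
Baernstein and Sawyer \cite{BS} weakened \eqref{hor} to Herz space conditions on the kernels $(m(2^k\cdot)\varphi)^\vee$. Seeger \cite{Se} and Park \cite{Pa} obtained sharp conditions of this kind for $\dot F_p^{0,q}$, and Grafakos and Park \cite{GP} found the sharp Lorentz-Sobolev conditions for $H^p$. These results are optimal within their scales of spaces, but their hypotheses are only sufficient. In the other direction, every multiplier of $H^p$ satisfies
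\begin{equation}\label{besov}
\sup_{k\in\Z}\big\|(m(2^k\cdot)\varphi)^\vee\big\|_{L^p}<\infty .
\end{equation}
This condition characterizes the multipliers of the Besov space $\dot F_p^{0,p}$, and it is not sufficient for $H^p$; see \cite[Theorems 2.1 and 3.2]{Pa}.

Characterizations are known for related problems. Multipliers from $H^p$ to $H^t$ with $p<\min(1,t)$ were treated by Duren and Shields \cite{DS}, Johnson \cite{Jo}, and Mateljevi\'c and Pavlovi\'c \cite{MP}. The completely bounded multipliers of analytic $H^1$ were described by Pisier \cite[Theorem 6.2]{Pi2} on the circle and by Arnold, Le Merdy and Zadeh \cite{ALZ} on the line. It is pointed out in \cite{ALZ} that no characterization of the bounded multipliers of $H^1(\R)$ is known.\\

Our first purpose is to give such a characterization, for every $d$ and every $0<p\le1$. H\"ormander's condition becomes necessary and sufficient after two changes. One localizes $m$ to every ball of a given radius that stays away from the origin, and one replaces the weight $\jb{x}^{2s}$ in the Sobolev norm by $w^{1-2/p}$, where $w$ is any positive function with $\int w\le 1$. The function $w$ may depend on the radius of the ball but not on its center.

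Our second purpose is to study the multiplier algebra. On $L^p$, $p\ne2$, a multiplier can be bounded away from zero without being invertible, and only entire functions operate on the multipliers. This is due to Wiener and Pitt \cite{WP} and Helson, Kahane, Katznelson and Rudin \cite{HKKR} for $p=1$, and to Igari \cite{Ig} in general. We show that both phenomena disappear for $p<1$. Wiener's lemma then holds for all multipliers of $\dot F_p^{0,q}$, $q\ge p$, and the operating functions form a Gevrey class of order $1/p$. The proof again depends on a weight that serves all frequencies at once.\\

The characterizations are stated in Section \ref{main} and the results on the multiplier algebra in Section \ref{algebra}. Section \ref{prelim} collects known tools, and Sections \ref{pfchar}--\ref{pfop} contain the proofs.

\section{\textbf{Multiplier theorems}}\label{main}

We first fix the function spaces. Let $\Phi_0\in S$ be such that $\widehat{\Phi_0}$ is real, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Put $\widehat{\phi_k}:=\widehat{\Phi_0}(2^{-k}\cdot)-\widehat{\Phi_0}(2^{1-k}\cdot)$ and $\Pi_kf:=\phi_k*f$. Let $\Lambda_0f:=\Phi_0*f$ and $\Lambda_k:=\Pi_k$ for $k\ge1$. For $0<p<\infty$ and $0<q\le\infty$,
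\[
\|f\|_{\dot F_p^{0,q}}:=\big\|\{\Pi_kf\}_{k\in\Z}\big\|_{L^p(l^q)},\qquad
\|f\|_{F_p^{0,q}}:=\big\|\{\Lambda_kf\}_{k\ge0}\big\|_{L^p(l^q)} .
\]
We identify $H^p$ with $\dot F_p^{0,2}$, so that $H^p=L^p$ for $p>1$.

Symbols are assumed to be measurable and locally bounded on $\R^d\setminus\{0\}$. If $p\le1$ and $f\in\dot F_p^{0,q}$, then $\Pi_kf\in L^1\cap L^2$ by Nikolskii's inequality. As usual $T_mf$ then means $\sum_kT_m\Pi_kf$, and its norms are computed from $\Pi_kT_mf=T_m\Pi_kf$.

Fix a smooth function $\psi$ supported in $\{|\xi|\le1/2\}$ with $\psi(0)\ne0$. A \emph{density} is a measurable function $w>0$ with $\int w\le1$. For $0<t<2$ define
\[
W_t[m]:=\inf_{w}\ \sup_{|\xi|\ge1}\Big(\int_{\R^d}\big|\big(m\,\psi(\cdot-\xi)\big)^\vee(x)\big|^2\,w(x)^{1-2/t}\,dx\Big)^{1/2},
\]
where $w$ runs over all densities on $\R^d$.

\begin{theorem}\label{char}
Let $0<p\le1$. Then $T_m$ is bounded on $H^p(\R^d)$ if and only if $\sup_{k\in\Z}W_p[m(2^k\cdot)]<\infty$. Moreover,
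\[
\|T_m\|_{H^p\to H^p}\approx\sup_{k\in\Z}W_p[m(2^k\cdot)] .
\]
\end{theorem}

By duality, the case $p=1$ also describes the multipliers of $BMO$. Taking $d=1$ and $m=0$ on the negative half-line, one obtains the multipliers of the analytic Hardy spaces. Theorem \ref{char} is the diagonal case of the next result.

\begin{theorem}\label{offdiag}
Let $0<p\le1$ and $p\le t<2$. Then
\[
\|T_m\|_{H^p\to H^t}\approx\sup_{k\in\Z}2^{kd(1/p-1/t)}\,W_t[m(2^k\cdot)] .
\]
\end{theorem}

Off the diagonal the case of interest is $H^1\to L^t$, $1<t<2$, for which sufficient conditions were given by Bagby \cite{Ba} and Nilsson \cite{Ni}.

\begin{remark}
The function $w=\jb{x}^{-2sp/(2-p)}$ satisfies $w^{1-2/p}=\jb{x}^{2s}$, and it is integrable exactly when $s>d/p-d/2$. Thus \eqref{hor} corresponds to one particular choice of density. Norms defined by an infimum over weighted $L^2$ norms go back to Beurling \cite{Be}.
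\end{remark}

\begin{remark}
H\"older's inequality and its case of equality give $\inf_w(\int|K|^2w^{1-2/p})^{1/2}=\|K\|_{L^p}$. Hence, if the infimum and the supremum in $W_p$ are interchanged, the condition in Theorem \ref{char} becomes \eqref{besov}. The multipliers of $H^p$ and those of $\dot F^{0,p}_p$ differ only by this order of quantifiers.
\end{remark}

\subsection{Periodic version}
Let $d=1$ and let $H^p(\mathbb D)$ be the Hardy space of the unit disc. For a sequence $\{m_n\}_{n\ge0}$ put
\[
D_{k,\xi}(x):=\sum_{n\ge0}m_n\,\psi(2^{-k}n-\xi)\,e^{2\pi inx},\qquad k\ge0,\quad \xi\ge1 .
\]

\begin{theorem}\label{disc}
Let $0<p\le1$ and $p\le t<2$. The map $\sum a_nz^n\mapsto\sum m_na_nz^n$ is bounded from $H^p(\mathbb D)$ to $H^t(\mathbb D)$ if and only if
\begin{equation}\label{disccond}
\sup_{k\ge0}\,2^{k(1/p-1)}\inf_w\ \sup_{\xi\ge1}\Big(\int_0^1|D_{k,\xi}(x)|^2w(x)^{1-2/t}dx\Big)^{1/2}<\infty,
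\end{equation}
where $w$ runs over the densities on $[0,1]$.
\end{theorem}

\section{\textbf{Spectra and functions of multipliers}}\label{algebra}

Let $\M$ be the algebra of all $m\in L^\infty$ for which $T_m$ is bounded on $\dot F_p^{0,q}$, with the operator quasi-norm. For $p\le1$ its elements satisfy \eqref{besov}. In particular they are continuous on $\R^d\setminus\{0\}$, and $\|m\|_{L^\infty}\lesssim\|m\|_{\M}$. The choice $q=2$ below gives the Hardy spaces.

\begin{theorem}\label{wiener}
Let $0<p<1$ and $p\le q\le\infty$. If $m\in\M$ and $|m|\ge\delta>0$, then $1/m\in\M$, with a bound depending only on $\delta$, $\|m\|_{\M}$, $d$, $p$ and $q$. For every $m\in\M$ the spectrum of $T_m$ on $\dot F_p^{0,q}$ is the closure of $m(\R^d\setminus\{0\})$.
\end{theorem}

\begin{theorem}\label{operate}
Let $0<p<1$ and $p\le q\le\infty$, and let $\Psi:\R\to\mathbb C$ be continuous. Then $\Psi(m)\in\M$ for every real-valued $m\in\M$ if and only if $\Psi$ is smooth and
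\begin{equation}\label{gevrey}
\sup_{n\ge0}\ \sup_{|x|\le A}\frac{A^n|\Psi^{(n)}(x)|}{(n!)^{1/p}}<\infty\qquad\text{for every }A>0 .
\end{equation}
\end{theorem}

The positive assertions in both theorems come from the following estimate.

\begin{theorem}\label{expo}
Let $0<p<1$ and $p\le q\le\infty$. There is $C=C(d,p,q)$ such that for all real-valued $m\in\M$
\[
\|e^{im}\|_{\M}\le C\exp\big(C\|m\|_{\M}^p\big).
\]
\end{theorem}

\begin{remark}
The restriction $p<1$ cannot be removed. Let $1<r<2$. By Igari's theorem \cite{Ig}, applied to $1/(2+x)$, there is a finite measure $\mu$ with $-1\le\widehat\mu\le1$ such that $1/(2+\widehat\mu)$ is not a multiplier of $L^r$. By duality and interpolation it is not a multiplier of $L^{r'}$ or of $H^1$ either. Note also that for $p=1$ condition \eqref{gevrey} says that $\Psi$ is entire.
\end{remark}

\begin{remark}
For Fourier series with coefficients in $l^p$, a Gevrey functional calculus was found by Marcinkiewicz \cite{Mar}, and its converse by Rivi\`ere and Sagher \cite{RS}. That algebra corresponds to one dyadic piece of a multiplier. For $q>p$ the norm of a multiplier is not controlled by the norms of its pieces, and this is the difficulty in Theorem \ref{expo}. Our method does not cover $q<p$.
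\end{remark}

\section{\textbf{Preliminary}}\label{prelim}

From now on $0<p\le1$, $p\le q\le\infty$, and $N_0$ is a fixed integer larger than $2d/p$. Let $Q_n:=n+[0,1)^d$ for $n\in\Z^d$. The $p$-th powers of the quasi-norms of $\dot F_p^{0,q}$, $F_p^{0,q}$ and $\M$ are subadditive. By Fatou's lemma, the first two are lower semicontinuous under $L^2$ convergence, and the third under bounded pointwise convergence.

\subsection{Band-limited functions}
Fix $\omega\in S$ with $|\omega|\ge1$ on $Q_0$ and with Fourier support in the unit ball. Let $g$ be bounded, with Fourier support in a fixed ball, and let $s>0$. Nikolskii's inequality \cite[1.3.2]{Tr1}, applied to $g\,\omega(\cdot-n)$, gives
\begin{equation}\label{pp}
\sup_{Q_n}|g|^s\lesssim\int|g(y)|^s\jb{y-n}^{-d-1}dy,\qquad\text{hence}\qquad\sum_{n}\sup_{Q_n}|g|^s\lesssim\|g\|_{L^s}^s .
\end{equation}
Now let $g\in L^p\cap L^\infty$ have Fourier support in $\{|\xi|\le2^{k+3}\}$. Put $y_l:=2^{-k-4}l$ and $b_l:=2^{-(k+4)d}g(y_l)$ for $l\in\Z^d$. Expanding $\widehat g$ in a Fourier series and rescaling \eqref{pp}, we get
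\begin{equation}\label{sample}
\widehat g(\xi)=\sum_lb_le^{-2\pi iy_l\cdot\xi}\quad\text{for }|\xi|\le2^{k+3},\qquad\|b\|_{l^p}\lesssim2^{kd(1/p-1)}\|g\|_{L^p}.
\end{equation}

\subsection{Maurey's lemma}
We use the following form of the factorization theorem of Maurey \cite{Mau}, and we include its short proof.

\begin{lemma}\label{maurey}
Let $0<s<1$ and $B>0$. Let $\mathcal G$ be a convex set of nonnegative sequences such that $\sum_ng_n^s\le B^s$ for all $g\in\mathcal G$. Then there are $w_n>0$ with $\sum_nw_n\le1$ such that $\sum_ng_nw_n^{1-1/s}\le2^{1/s}B$ for all $g\in\mathcal G$.
\end{lemma}

\begin{proof}
Assume $B=1$ and choose $\delta_n>0$ with $\sum\delta_n^s\le1$. For a finite set $J$ of indices let $g^*$ maximize $\sum_{J}(g_n+\delta_n)^s$ over the closure of the image of $\mathcal G$ in $[0,1]^J$. Put $v_n:=g_n^*+\delta_n$. Differentiation in the direction $g-g^*$ gives
\[
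\sum_Jg_nv_n^{s-1}\le\sum_Jg^*_nv_n^{s-1}\le\sum_Jv_n^s\le2,\qquad g\in\mathcal G .
\]
Since $\delta_n\le v_n\le2$, we can pass to a diagonal limit as $J$ increases. Then take $w_n:=v_n^s/2$.
\end{proof}

\subsection{Atoms}
An $H^p$-atom is a function $a$ that is supported in a cube $Q$, is bounded by $|Q|^{-1/p}$, and has vanishing moments up to order $[d/p-d]$. Every $f\in H^p$ is a sum $\sum\lambda_ja_j$ of atoms with $\|\lambda\|_{l^p}\lesssim\|f\|_{H^p}$, and one may assume that the side lengths are powers of $2$. We also recall that $\|f\|_{L^t}\lesssim\|f\|_{H^t}$ for $f\in L^2$ and $0<t<\infty$. See \cite[Chapter III]{St}.

For general $q$, we call $a\in S$ a \emph{block} if $\widehat a$ is supported in $\{|\xi|\ge4\}$ and
\[
\big\|\{\jb{\cdot}^{N_0}\Pi_ka\}_k\big\|_{L^q(l^q)}\le1 .
\]

\begin{lemma}\label{blocks}
If $m\in L^\infty$ and $\|T_{m(2^\mu\cdot)}a\|_{F_p^{0,q}}\le B$ for all $\mu\in\Z$ and all blocks $a$, then $\|m\|_{\M}\lesssim B$.
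\end{lemma}

\begin{proof}
We use the decomposition of Frazier and Jawerth \cite[Sections 2 and 7]{FJ}, as in \cite{Pa}. There is $\vartheta\in S$, with Fourier support in $\{1/2\le|\xi|\le2\}$, such that each $f\in\dot F_p^{0,q}$ can be written as
\[
f=\sum_Qb_Q\,\vartheta\big((\cdot-x_Q)/l(Q)\big),\qquad b_Q=\sum_j\lambda_ja_{j,Q},\qquad\|\lambda\|_{l^p}\lesssim\|f\|_{\dot F_p^{0,q}} .
\]
Here $Q$ runs over the dyadic cubes, with corner $x_Q$ and side $l(Q)$. For each $j$ there is a dyadic cube $P_j$ such that $a_{j,Q}=0$ unless $Q\subset P_j$, and $\|\{a_{j,Q}1_Q(x)\}_Q\|_{l^q}\le|P_j|^{-1/p}$.

By Fatou's lemma we may restrict $Q$ to a finite set. By subadditivity it then suffices to bound $T_ma$ for $a=\sum_Qa_{j,Q}\vartheta((\cdot-x_Q)/l(Q))$. After a translation and a dyadic dilation, $P_j=[0,1/8)^d$. Then $\widehat a$ is supported in $\{|\xi|\ge4\}$, where the homogeneous and inhomogeneous norms agree, and for every $N$
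\[
\jb{x}^{N_0}|\Pi_ka(x)|\lesssim_N\sum_{l(Q)\approx2^{-k}}|a_{j,Q}|\,\jb{2^k(x-x_Q)}^{-N}.
\]
The $L^q(l^q)$ norm of the right side is $\lesssim\|\{a_{j,Q}1_Q\}_Q\|_{L^q(l^q)}\lesssim1$. So $a$ is a bounded multiple of a block.
\end{proof}

\subsection{Localization in $F_p^{0,q}$}
Let $\|g\|_{C^N}:=\max_{|\beta|\le N}\|\partial^\beta g\|_{L^\infty}$. By the pointwise multiplier theorem and the localization principle \cite[4.2.2 and 2.4.7]{Tr2}, there is $N_1$ such that for every $\eta\in C_c^\infty$
\begin{equation}\label{local}
\|gf\|_{F_p^{0,q}}\lesssim\|g\|_{C^{N_1}}\|f\|_{F_p^{0,q}},\qquad
\sum_{n\in\Z^d}\|\eta(\cdot-n)f\|^p_{F_p^{0,q}}\lesssim_\eta\|f\|^p_{F_p^{0,q}} .
\end{equation}

\section{\textbf{Proof of Theorems \ref{char}--\ref{disc}}}\label{pfchar}

Let $p\le t<2$. We normalize $\|\psi\|_{L^2}=1$ and write
\[
K_\xi:=\big(m\,\psi(\cdot-\xi)\big)^\vee=T_m(e_\xi\psi^\vee),\qquad|\xi|\ge1 .
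\]
The function $|K_\xi|^2$ has Fourier support in the unit ball, whatever $\xi$ is. Both sides of the equivalence in Theorem \ref{offdiag} are multiplied by $2^{-kd(1/p-1/t)}$ when $m$ is replaced by $m(2^k\cdot)$.

\subsection{Necessity in Theorems \ref{char} and \ref{offdiag}}\label{nec}
Let $A:=\|T_m\|_{H^p\to H^t}$. By scaling it is enough to show $W_t[m]\lesssim A$. Take finitely many points $\xi_j$ with $|\xi_j|\ge1$, numbers $\nu_j\ge0$ with $\sum\nu_j=1$, and independent random signs $\varepsilon_j$. Put
\[
f:=\sum_j\varepsilon_j\nu_j^{1/2}e_{\xi_j}\psi^\vee,\qquad G:=\Big(\sum_j\nu_j|K_{\xi_j}|^2\Big)^{1/2}.
\]
For $|\xi|\ge1$ the function $\Pi_k(e_\xi\psi^\vee)$ vanishes except for a bounded number of $k$, all at least $-2$, and it is $O(\jb{x}^{-2N_0})$ uniformly in $k$ and $\xi$. By H\"older's inequality and the orthogonality of the signs,
\[
\E\|f\|_{H^p}^2\lesssim\E\sum_k\|\jb{\cdot}^{N_0}\Pi_kf\|_{L^2}^2\lesssim\sum_j\nu_j=1 .
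\]
We apply \eqref{pp} to $G^2$ with $s=t/2$, and then Khintchine's inequality, to obtain
\[
\sum_n\Big(\sum_j\nu_j\int_{Q_n}|K_{\xi_j}|^2\Big)^{t/2}\lesssim\|G\|_{L^t}^t\approx\E\|T_mf\|_{L^t}^t\lesssim A^t .
\]
So Lemma \ref{maurey} applies with $s=t/2$ to the convex hull of the sequences $\{\int_{Q_n}|K_\xi|^2\}_n$, $|\xi|\ge1$. The density $w:=\sum_nw_n1_{Q_n}$ satisfies $\int|K_\xi|^2w^{1-2/t}\lesssim A^2$ for all $|\xi|\ge1$, as required.

\subsection{Sufficiency in Theorems \ref{char} and \ref{offdiag}}

\begin{lemma}\label{key}
If $f_i\in S$ have compact Fourier supports in $\{|\xi|\ge2\}$, then
\[
\big\|\{T_mf_i\}_i\big\|_{L^t(l^2)}\lesssim W_t[m]\Big(\sum_i\|\widehat{f_i}\|_{L^2_{N_0}}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that the family is finite. Let $h_{i,\xi}:=(\overline{\psi(\cdot-\xi)}\widehat{f_i})^\vee$ and
\[
\alpha_i(\xi)^2:=\sum_{|\beta|\le N_0}\int_{|z-\xi|\le1/2}|\partial^\beta\widehat{f_i}(z)|^2dz .
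\]
Both vanish for $|\xi|<1$, and
\[
T_mf_i=\int K_\xi*h_{i,\xi}\,d\xi,\qquad|h_{i,\xi}(x)|\lesssim\alpha_i(\xi)\jb{x}^{-N_0}.
\]
Put $\alpha^2:=\sum_i\alpha_i^2$. Since $\int\alpha^2\approx\sum_i\|\widehat{f_i}\|^2_{L^2_{N_0}}$, we may assume $\int\alpha^2=1$.

The Fourier transform of $\omega(\cdot-n)(K_\xi*h_{i,\xi})$ is supported within distance $3/2$ of $\xi$. Hence Plancherel's theorem and the Cauchy-Schwarz inequality in $\xi$ give
\[
\int_{Q_n}|T_mf_i|^2\le\|\omega(\cdot-n)T_mf_i\|_{L^2}^2\lesssim\int\|\omega(\cdot-n)(K_\xi*h_{i,\xi})\|_{L^2}^2\,d\xi .
\]
Also $|K_\xi*h_{i,\xi}|^2\lesssim\alpha_i(\xi)^2\,|K_\xi|^2*\jb{\cdot}^{-N_0}$. Summing over $i$, we find
\[
\int_{Q_n}\sum_i|T_mf_i|^2\lesssim\int G(y)^2\jb{y-n}^{-N_0}dy,\qquad G^2:=\int\alpha(\xi)^2|K_\xi|^2d\xi .
\]
The function $G^2$ is bounded and has Fourier support in the unit ball. We use H\"older's inequality on each $Q_n$, the inequalities $t/2<1$ and $N_0t/2>d$, and \eqref{pp}. This yields
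\[
\big\|\{T_mf_i\}\big\|_{L^t(l^2)}^t\lesssim\sum_{n,n'}\jb{n-n'}^{-N_0t/2}\sup_{Q_{n'}}G^t\lesssim\|G\|_{L^t}^t .
\]
Finally, for every density $w$, H\"older's inequality gives
\[
\|G\|_{L^t}^2\le\int G^2w^{1-2/t}\le\sup_{|\xi|\ge1}\int|K_\xi|^2w^{1-2/t}.\qedhere
\]
\end{proof}

Suppose now that $2^{kd(1/p-1/t)}W_t[m(2^k\cdot)]\le1$ for all $k$. If $f=\sum\lambda_ja_j$ is an atomic decomposition, then $\Pi_kf=\sum\lambda_j\Pi_ka_j$ in $L^2$. Since $p\le\min(1,t)$, it suffices to prove $\|T_ma\|_{H^t}\lesssim1$ for $H^p$-atoms $a$. By translation and scaling we may assume that the cube of $a$ is $[0,1]^d$.

We have $\sum_{k\ge2}\|\widehat{\phi_k}\widehat a\|^2_{L^2_{N_0}}\lesssim\|\widehat a\|^2_{L^2_{N_0}}\lesssim1$, so Lemma \ref{key} gives
\begin{equation}\label{high}
\big\|\{T_m\Pi_ka\}_{k\ge2}\big\|_{L^t(l^2)}\lesssim W_t[m]\le1 .
\end{equation}
The moments of $a$ were not used here.

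For $k\le1$ let $\rho:=2^{k-2}$ and $M:=[d/p-d]+1$, and define $f$ by $\widehat f:=\widehat{\phi_2}\,\widehat a(\rho\cdot)$. All derivatives of $\widehat a$ are bounded and those of order less than $M$ vanish at $0$. Therefore $\|\widehat f\|_{L^2_{N_0}}\lesssim\rho^M$. Since $T_m\Pi_ka=\rho^d(T_{m(\rho\cdot)}f)(\rho\cdot)$, Lemma \ref{key} gives
\begin{equation}\label{low}
\|T_m\Pi_ka\|_{L^t}\lesssim\rho^{M+d-d/t}\,W_t[m(\rho\cdot)]\le\rho^{M+d-d/p}.
\end{equation}
The last exponent is positive, so these terms can be summed. This completes the proof of Theorems \ref{char} and \ref{offdiag}.

\subsection{Proof of Theorem \ref{disc}}
Consider the measure $\mathfrak m:=\sum m_n\delta_n$ on $\R$, for which $T_{\mathfrak m}f=\sum m_n\widehat f(n)e_n$. For $k\ge0$ its dilate is $\mathfrak m(2^k\cdot)=2^{-k}\sum m_n\delta_{2^{-k}n}$, and the kernels $K_\xi$ of this dilate are the $2^k$-periodic functions $2^{-k}D_{k,\xi}(2^{-k}\cdot)$ for $\xi\ge1$, and $0$ for $\xi\le-1$. Define $W_t[\mathfrak m(2^k\cdot)]$ with integrals and densities on one period. A change of variables turns \eqref{disccond} into
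\begin{equation}\label{disccond2}
\sup_{k\ge0}2^{k(1/p-1/t)}W_t[\mathfrak m(2^k\cdot)]<\infty .
\end{equation}
The first inequality in \eqref{pp} implies the second one for $2^k$-periodic functions, uniformly in $k\ge0$, when the sum and the norm are taken over a period. With the same convention for the $L^t$ norms, the argument of Section \ref{nec} and the proof of Lemma \ref{key} apply without change to $\mathfrak m(2^k\cdot)$.

Suppose that the coefficient multiplier has norm $A<\infty$. If $f\in S$ has compact Fourier support in $(0,\infty)$, then $\sum\widehat f(n)e_n=\sum f(\cdot+n)$ is an analytic polynomial. Since $p\le1$, we get $\|T_{\mathfrak m}f\|_{L^t(0,1)}\le A\|f\|_{L^p(\R)}$. By dilation,
\[
\|T_{\mathfrak m(2^k\cdot)}f\|_{L^t(0,2^k)}\lesssim2^{-k(1/p-1/t)}A\|f\|_{H^p(\R)},
\]
and the argument of Section \ref{nec}, with $\xi_j\ge1$, gives \eqref{disccond2}.

Conversely, assume \eqref{disccond2}. We claim that every $H^p$-atom $a$ on $\R$ satisfies
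\begin{equation}\label{peratom}
\big\|\{T_{\mathfrak m}\Pi_ka\}_{k\ge2}\big\|_{L^t((0,1);l^2)}\lesssim1 .
\end{equation}
Let its interval have length $2^{-\mu}$. If $\mu\ge0$, we rescale and use \eqref{high} for $k\ge\mu+2$ and \eqref{low} for $2\le k<\mu+2$. Only the dilates $\mathfrak m(2^j\cdot)$ with $0\le j\le\mu$ occur. If $\mu<0$, we split $a$ into $2^{-\mu}$ pieces supported in unit intervals and bounded by $2^{\mu/p}$, and we apply \eqref{high} to each piece. This proves \eqref{peratom}.

Let $g=\sum_{n\ge1}g_ne_n$ be a polynomial and put $f:=g\,\psi^\vee/\psi(0)$. Then $\widehat f(n)=g_n$. Since $f\in S$ has Fourier support in $(0,\infty)$, we have $\|f\|_{H^p(\R)}\approx\|f\|_{L^p(\R)}\lesssim\|g\|_{L^p(0,1)}$. Decomposing $f$ into atoms and using \eqref{peratom}, we obtain
\[
\Big\|\Big\{\Pi_k\sum_nm_ng_ne_n\Big\}_{k\ge2}\Big\|_{L^t((0,1);l^2)}\lesssim\|g\|_{L^p(0,1)} .
\]
The terms with $k\le1$, and a constant term if $g$ has one, involve only the Taylor coefficients with $n\le4$. These are bounded functionals on $H^p(\mathbb D)$. The Littlewood-Paley characterization of $H^t(\mathbb D)$ (see \cite{Os}) and the density of polynomials finish the proof.

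\section{\textbf{Proof of Theorem \ref{expo}}}\label{pfexp}

Let $p<1$ and write $\|\cdot\|_F$ for the quasi-norm of $F_p^{0,q}$. We will cut the kernel into pieces $h_n$ living on unit cubes and expand each factor of $\prod_ne^{ih_n}$ by Taylor's formula. The Taylor polynomials are controlled because the pieces commute. The remainders are controlled by a weight that does not depend on the frequency.

\subsection{Estimates on one annulus}
Let $\A$ be the algebra of functions $h=\sum_lb_le_{y_l}$ on a Euclidean space, with arbitrary distinct frequencies $y_l$ and $\|h\|_{\A}:=\|b\|_{l^p}<\infty$. This quasi-norm is submultiplicative, and its $p$-th power is subadditive. The first lemma is the classical estimate behind the results of \cite{Mar,RS}.

\begin{lemma}\label{single}
If $h\in\A$ is real-valued, then $\|e^{ih}\|_{\A}\le\exp(C_p\|h\|_{\A}^p)$.
\end{lemma}

\begin{proof}
We have $h=\sum_l\re(b_le_{y_l})$. If $|b|\le1$, the power series gives $\|e^{i\re(be_y)}-1\|_{\A}^p\lesssim|b|^p$. If $|b|>1$, integration by parts in the Fourier coefficients of $e^{i|b|\cos\theta}$ gives $\|e^{i\re(be_y)}\|_{\A}\le C|b|^C$. In both cases $\|e^{i\re(be_y)}\|_{\A}\le\exp(C|b|^p)$, and we multiply these bounds.
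\end{proof}

For $k\ge1$ and a function $\tau$ on $\R^d$ let
\[
\|\tau\|_{(k)}:=\inf\big\{\|h\|_{\A}:h=\tau\text{ for }2^{k-2}\le|\xi|\le2^{k+2}\big\},\qquad\|\tau\|_{\B}:=\sup_{k\ge1}\|\tau\|_{(k)} .
\]
Let $\widetilde\varphi$ be smooth, equal to $1$ for $1/4\le|\xi|\le4$, and supported in $\{1/8\le|\xi|\le8\}$. Put $f_k:=2^{kd(1/p-1)}\widetilde\varphi(2^{-k}\cdot)^\vee$. Then \eqref{sample}, applied to $g=T_\tau f_k$ for a bounded continuous $\tau$, shows that
\begin{equation}\label{test}
\|\tau\|_{(k)}\lesssim\|T_\tau f_k\|_F,\qquad\|f_k\|_F\lesssim1 .
\end{equation}

\begin{lemma}\label{smooth}
Let $u:=\min(1,q)$ and $\gamma:=1-p/u$. There is $N=N(d,p,q)$ such that for every block $a$
\[
\|T_\tau a\|_F\lesssim\|\tau\|_{C^N}^{\gamma}\|\tau\|_{\B}^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
If $q=p$, then $\gamma=0$ and we use $\|T_\tau\Pi_ka\|_{L^p}\le\|\tau\|_{(k)}\|\Pi_ka\|_{L^p}$. Let $q>p$, and choose $N$ with $N(u-p)\ge N_0u$.

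For $k\ge1$ let $g:=(\tau\varphi(2^{-k}\cdot))^\vee$. This is a combination of translates of $\varphi(2^{-k}\cdot)^\vee$, so $\|g\|_{L^p}\lesssim2^{kd(1-1/p)}\|\tau\|_{(k)}$. Integration by parts gives $|g(y)|\lesssim2^{kd}\jb{y}^{-N}\|\tau\|_{C^N}$. By \eqref{sample},
\[
T_\tau\Pi_ka=\sum_lb_l\,\Pi_ka(\cdot-y_l),\qquad\|b\|_{l^p}\lesssim\|\tau\|_{\B},\qquad|b_l|\jb{y_l}^N\lesssim\|\tau\|_{C^N}.
\]
Consequently
\begin{align*}
\|\jb{\cdot}^{N_0}T_\tau\Pi_ka\|_{L^q}^u&\le\sum_l|b_l|^u\jb{y_l}^{N_0u}\,\|\jb{\cdot}^{N_0}\Pi_ka\|_{L^q}^u\\
&\lesssim\|\tau\|_{C^N}^{u-p}\|\tau\|_{\B}^p\,\|\jb{\cdot}^{N_0}\Pi_ka\|_{L^q}^u .
\end{align*}
It remains to take $u$-th roots and the $l^q$ norm in $k$, and to apply H\"older's inequality in $x$.
\end{proof}

\subsection{Decomposition of the kernel}
In this subsection $\sigma\in L^\infty$ and $A>0$ satisfy
\begin{equation}\label{sigma}
\|T_\sigma f\|_F\le A\|f\|_F,\qquad f\in L^2 .
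\end{equation}
Fix a real even $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{n\in\Z^d}\chi(\cdot-n)=1$, and a real $\zeta\in C_c^\infty((-3,3)^d)$ equal to $1$ on $[-2,2]^d$. For $\eta\in C_c^\infty((-1,1)^d)$ and $n\in\Z^d$ define the bounded smooth function
\[
\sigma_n^\eta:=\big(\eta(\cdot-n)\,\sigma^\vee\big)^\wedge .
\]

\begin{lemma}\label{pieces}
For $f\in L^2$ one has $\sum_n\|T_{\sigma_n^\eta}f\|_F^p\lesssim_\eta A^p\|f\|_F^p$.
\end{lemma}

\begin{proof}
Write $f=\sum_j\chi(\cdot-j)f$. By \eqref{local} and translation invariance we may assume that $f$ is supported in $[-1,1]^d$. Then $T_{\sigma_n^\eta}f$ is supported where $\zeta(\cdot-n)=1$.

Let $\sum_{l\in\Z^d/10}b_le_l$ be the Fourier series of the $10$-periodic extension of $\eta$. Its coefficients decrease rapidly. If $x\in n+[-3,3]^d$ and $y\in[-1,1]^d$, then $x-y-n\in[-4,4]^d$, and near this cube the series equals $\eta$. Hence
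\[
T_{\sigma_n^\eta}f=\zeta(\cdot-n)\sum_lb_l\,e_l(-n)\,e_l\,T_\sigma(e_{-l}f),
\]
with convergence in $L^2$. By \eqref{local} and \eqref{sigma},
\[
\sum_n\|T_{\sigma_n^\eta}f\|_F^p\lesssim\sum_l|b_l|^p\|e_lT_\sigma(e_{-l}f)\|_F^p\lesssim A^p\|f\|_F^p\sum_l|b_l|^p\jb{l}^{2N_1p}.\qedhere
\]
\end{proof}

The next lemma replaces the necessity part of Theorem \ref{char} for general $q$. Its last step is a standard device from factorization theory; compare \cite{Mau,Pi1}.

\begin{lemma}\label{weight}
Let $p<r<u=\min(1,q)$. There are $w_n>0$ with $\sum_nw_n\le1$ such that
\[
\sup_{\xi\in\R^d}\sum_n|\sigma_n^\eta(\xi)|^rw_n^{1-r/p}\lesssim_{\eta,r}A^r .
\]
\end{lemma}

\begin{proof}
Let $g\in S$. Integration by parts gives $|\Lambda_k(ge_\xi)(x)|\lesssim_g\jb{x}^{-N_0}$, with an additional factor $2^{-k}$ unless $2^k\approx\jb{\xi}$. Thus, uniformly in $\xi$,
\begin{equation}\label{packet}
\big\|\{\Lambda_k(ge_\xi)(x)\}_k\big\|_{l^p}\lesssim_g\jb{x}^{-N_0}.
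\end{equation}
In particular $|\chi|\le\sum_k|\Lambda_k(\chi e_\xi)|\lesssim\sup_k|\Lambda_k(\chi e_\xi)|^{1-p}$, so that $\|\chi e_\xi\|_F\gtrsim1$.

Take finitely many $\xi_j\in\R^d$ and $\lambda_j\ge0$, and let $f:=\zeta\sum_j\varepsilon_j\lambda_je_{\xi_j}$ with random signs. Since $\|\cdot\|_{l^q}^u$ is subadditive, \eqref{packet} gives $\|f\|_F\lesssim\|\lambda\|_{l^u}$. The kernel of $T_{\sigma_n^\eta}$ is supported in $n+(-1,1)^d$, and therefore
\[
\chi(\cdot-n)T_{\sigma_n^\eta}f=\sum_j\varepsilon_j\lambda_j\sigma_n^\eta(\xi_j)\,\chi(\cdot-n)e_{\xi_j}.
\]
Changing one sign shows that $\E\|\sum_j\varepsilon_jg_j\|_F^p\ge2^{p-1}\max_j\|g_j\|_F^p$ for any $g_j$. So \eqref{local} and Lemma \ref{pieces} give
\begin{equation}\label{maxineq}
\sum_n\max_j|\lambda_j\sigma_n^\eta(\xi_j)|^p\lesssim A^p\|\lambda\|_{l^u}^p .
\end{equation}

Let $Z_j$ be independent positive random variables with $\mathbb P(Z_j\le s)=\exp(-s^{-r})$. For $x_j\ge0$ the variable $\max_jx_jZ_j$ has the same law as $\|x\|_{l^r}Z_1$. Suppose $\|\lambda\|_{l^r}=1$. From $\mathbb P(\lambda_jZ_j>s)\le\lambda_j^rs^{-r}$ we get
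\[
\mathbb P\big(\|\{\lambda_jZ_j\}\|_{l^u}\ge s\big)\le s^{-u}\sum_j\E\min(\lambda_jZ_j,s)^u\le\frac{u}{u-r}s^{-r}.
\]
Hence $\E\|\{\lambda_jZ_j\}\|_{l^u}^p\lesssim1$. Replacing $\lambda_j$ by $\lambda_jZ_j$ in \eqref{maxineq} and taking expectations, we obtain
\[
\sum_n\Big(\sum_j\lambda_j^r|\sigma_n^\eta(\xi_j)|^r\Big)^{p/r}\lesssim A^p .
\]
Lemma \ref{maurey} with $s=p/r$ completes the proof.
\end{proof}

\subsection{The exponential estimate}
Let $m\in\M$ be real-valued. The quasi-norm of $\M$ is invariant under dyadic dilations, so by Lemma \ref{blocks} it suffices to estimate $T_{e^{im}}a$ for a block $a$. Put $\sigma:=m\,(1-\widehat{\Phi_0}(\cdot/2))$. This function is real, vanishes for $|\xi|\le2$, and equals $m$ for $|\xi|\ge4$. It satisfies \eqref{sigma} with $A\lesssim\|m\|_{\M}$. We must show that
\begin{equation}\label{goal}
\|T_{e^{i\sigma}}a\|_F^p\lesssim e^{CA^p}.
\end{equation}

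\subsubsection{The case $q=p$}
By \eqref{test}, $\sigma$ agrees on each annulus with some $h\in\A$ with $\|h\|_{\A}\lesssim A$, and we may replace $h$ by its real part. Lemma \ref{single} gives $\|e^{i\sigma}\|_{\B}\le e^{CA^p}$, and \eqref{goal} follows from Lemma \ref{smooth} with $\gamma=0$.

\subsubsection{The case $q>p$}
Let $\gamma>0$ and $N$ be as in Lemma \ref{smooth}, and fix $r$ as in Lemma \ref{weight}. Choose integers $M$ and $L$ with
\[
Mp\gamma>1,\qquad L\ge M+N,\qquad\kappa:=Lp\gamma(1/p-1/r)\ge1 .
\]
All these numbers depend only on $d,p,q$.

Write $\sigma_n:=\sigma_n^\chi$. Since $\sigma$ is real and $\chi$ is real and even, $\sigma_{-n}=\overline{\sigma_n}$. Let $I\subset\Z^d$ consist of $0$ and of one element from each pair $\pm n\ne0$. Put $c_0:=\sigma_0$ and $c_n:=2e_n\sigma_n$ for $n\in I\setminus\{0\}$, and let
\[
h_n:=\re(e_{-n}c_n),\qquad c_n^*(\xi):=\max_{|\beta|\le N}|\partial^\beta c_n(\xi)| .
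\]
Thus $h_0=\sigma_0$ and $h_n=\sigma_n+\sigma_{-n}$ otherwise. By Lemma \ref{pieces} and \eqref{test}, there is $B\lesssim A^p$ with
\begin{equation}\label{lp}
\sum_{n\in I}\|T_{h_n}f\|_F^p\le B\|f\|_F^p,\qquad\sup_{k\ge1}\sum_{n\in I}\|c_n\|_{(k)}^p\lesssim A^p .
\end{equation}
The series $\sum_Ih_n$ converges to $\sigma$ in $S'$. By \eqref{lp} it also converges locally uniformly for $|\xi|>1$.

We have $\partial^\beta(e_n\sigma_n)=e_n\sigma_n^\eta$ with $\eta=(-2\pi ix)^\beta\chi$. Apply Lemma \ref{weight} to these finitely many $\eta$, average the weights, and multiply the average by $A^p$. We obtain $v_n>0$ such that
\begin{equation}\label{vn}
\sum_{n\in I}v_n\le A^p,\qquad\sup_\xi\sum_{n\in I}c_n^*(\xi)^rv_n^{1-r/p}\lesssim A^p .
\end{equation}

Write $e^{ix}=P(x)+R(x)$ with $P(x):=\sum_{j<L}(ix)^j/j!$, and set
\[
R_\ell(z):=\frac1{2\pi}\int_0^{2\pi}R\big(\re(e^{i\theta}z)\big)e^{-i\ell\theta}d\theta,\qquad z\in\mathbb C,\quad\ell\in\Z .
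\]
Then $R(h_n)=\sum_\ell e_{-\ell n}R_\ell(c_n)$. For every finite $E\subset I$ it follows that
\begin{equation}\label{expand}
\exp\Big(i\sum_{n\in E}h_n\Big)=\sum_{J\subset E}\ \sum_{\ell\in\Z^J}\Big(\prod_{n\in E\setminus J}P(h_n)\Big)\Big(\prod_{n\in J}e_{-\ell_nn}\Big)\,\tau_{J,\ell},
\end{equation}
where $\tau_{J,\ell}:=\prod_{n\in J}R_{\ell_n}(c_n)$. The series converges uniformly, by \eqref{deriv} below. The middle factor is the symbol of a translation. We estimate the other two factors.\\

\emph{The polynomial factor.} Let $\alpha=(\alpha_n)_{n\in I}$ denote finitely supported multi-indices, and let $h^\alpha:=\prod h_n^{\alpha_n}$. Iterate the first inequality in \eqref{lp} $j$ times. The operators $T_{h_n}$ commute, so each $T_{h^\alpha}f$ with $|\alpha|=j$ occurs $j!/\alpha!$ times. Therefore
\[
\sum_{|\alpha|=j}\frac1{\alpha!}\|T_{h^\alpha}f\|_F^p\le\frac{B^j}{j!}\|f\|_F^p .
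\]
The product $\pi:=\prod_{E\setminus J}P(h_n)$ is a sum of terms $i^{|\alpha|}h^\alpha/\alpha!$ in which all $\alpha_n<L$. For such $\alpha$ we have $(\alpha!)^{-p}\le1\le L^{|\alpha|}/\alpha!$. Hence
\begin{equation}\label{poly}
\|T_\pi f\|_F^p\le\sum_{j\ge0}\frac{(LB)^j}{j!}\|f\|_F^p\le e^{CA^p}\|f\|_F^p .
\end{equation}

\emph{The norm of $\tau_{J,\ell}$ in $\B$.} For $c\in\A$ the function $V(\theta,\xi):=\re(e^{i\theta}c(\xi))$ is a real element of $\A$ on $\R^{1+d}$, and $\|V\|_{\A}\lesssim\|c\|_{\A}$. By Lemma \ref{single}, $R(V)=e^{iV}-P(V)$ has quasi-norm at most $C\exp(C\|c\|_{\A}^p)$. The same bound holds for $R_\ell(c)$, whose coefficients are among those of $R(V)$. Thus $\|R_\ell(c_n)\|_{(k)}\le C\exp(C\|c_n\|_{(k)}^p)$, and \eqref{lp} gives
\begin{equation}\label{Bnorm}
\|\tau_{J,\ell}\|_{\B}\le C^{|J|}e^{CA^p}.
\end{equation}

\emph{The norm of $\tau_{J,\ell}$ in $C^N$.} For real $x$ and $0\le j\le L$, Taylor's formula gives $|R^{(j)}(x)|\le|x|^{L-j}$. Let $V:=\re(e^{i\theta}c_n(\xi))$. All derivatives $\partial_\theta^j\partial_\xi^\beta V$ with $|\beta|\le N$ are bounded by $c_n^*(\xi)$. Since $L\ge M+N$, the chain rule gives $|\partial_\theta^j\partial_\xi^\beta R(V)|\lesssim c_n^*(\xi)^L$ for $j\le M$ and $|\beta|\le N$. Integrating by parts in $\theta$, we get
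\begin{equation}\label{deriv}
\big|\partial_\xi^\beta\big[R_\ell(c_n(\xi))\big]\big|\lesssim\jb{\ell}^{-M}c_n^*(\xi)^L,\qquad|\beta|\le N .
\end{equation}
Fix $\xi$ and put $x_n:=c_n^*(\xi)^rv_n^{1-r/p}$. Then $c_n^*(\xi)=x_n^{1/r}v_n^{1/p-1/r}$, and \eqref{vn} gives $\prod_Jx_n\le\exp(\sum_Jx_n)\le e^{CA^p}$. The Leibniz rule produces at most $2^{N|J|}$ terms, so
\begin{equation}\label{Cnorm}
\|\tau_{J,\ell}\|_{C^N}\le C^{|J|}e^{CA^p}\prod_{n\in J}\jb{\ell_n}^{-M}v_n^{L(1/p-1/r)} .
\end{equation}
It is essential here that $v_n$ does not depend on $\xi$.\\

We now combine \eqref{expand}, \eqref{poly}, Lemma \ref{smooth}, \eqref{Bnorm} and \eqref{Cnorm}. Since $Mp\gamma>1$,
\begin{align*}
\big\|T_{\exp(i\sum_Eh_n)}a\big\|_F^p&\lesssim e^{CA^p}\sum_{J\subset E}\ \sum_{\ell\in\Z^J}\ \prod_{n\in J}C\jb{\ell_n}^{-Mp\gamma}v_n^{\kappa}\\
&\le e^{CA^p}\prod_{n\in E}(1+C'v_n^\kappa).
\end{align*}
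As $\kappa\ge1$, we have $\log(1+C'v^\kappa)\lesssim v$ for all $v>0$. By \eqref{vn} the last product is therefore at most $e^{C''A^p}$. When $E$ increases to $I$, the functions $T_{\exp(i\sum_Eh_n)}a$ converge to $T_{e^{i\sigma}}a$ in $L^2$. This proves \eqref{goal} and Theorem \ref{expo}.

\section{\textbf{Proof of Theorems \ref{wiener} and \ref{operate}}}\label{pfop}

\subsection{Sufficiency in Theorem \ref{operate}}
Let $\Psi$ satisfy \eqref{gevrey}, and let $m\in\M$ be real-valued with $|m|\le b$, where $b\geq 1$. The class \eqref{gevrey} is closed under products by the Leibniz rule. It contains cutoff functions, because it contains the Gevrey classes of order $s$ for $1<s<1/p$. So we may assume that $\Psi$ is supported in $(-2b,2b)$. On this interval write $\Psi(x)=\sum_{l\in\Z}\beta_le^{\pi ilx/(2b)}$.

Let $B>0$. Integrating by parts $n$ times and using \eqref{gevrey} with $A$ large, we obtain
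\[
|\beta_l|^p\,\frac{(B|l|^p)^n}{n!}\le C_B2^{-n},\qquad n\ge0 .
\]
Summation over $n$ gives $|\beta_l|^p\le2C_B\exp(-B|l|^p)$. By Theorem \ref{expo},
\[
\|\Psi(m)\|_{\M}^p\lesssim C_B\sum_l\exp\big(-B|l|^p+C|l|^p\|m\|_{\M}^p\big).
\]
This is finite for large $B$, with a bound that depends on $m$ only through $\|m\|_{\M}$.

\subsection{Proof of Theorem \ref{wiener}}
The map $f\mapsto\overline{f(-\cdot)}$ is an isometry of $\dot F_p^{0,q}$, so $\overline m\in\M$ and $|m|^2\in\M$. Using a Gevrey cutoff, choose $\Psi$ satisfying \eqref{gevrey} with $\Psi(x)=1/x$ for $x\ge\delta^2$. Then $1/m=\overline m\,\Psi(|m|^2)\in\M$, with the stated control of the norm.

It follows that the spectrum of $T_m$ lies in the closure of the range of $m$. Conversely, let $\xi_0\ne0$ and choose $k$ with $\widehat{\phi_k}(\xi_0)\ne0$. The nonzero functional $f\mapsto\widehat{\Pi_kf}(\xi_0)$ vanishes on the range of $T_m-m(\xi_0)$, so $m(\xi_0)$ belongs to the spectrum. The spectrum is closed, by the Neumann series, and the theorem follows.

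\subsection{Necessity in Theorem \ref{operate}}
Suppose that $\Psi(m)\in\M$ for every real-valued $m\in\M$. As in the classical converse theorems \cite{HKKR,RS}, we first prove a uniform bound and then test it on sums of independent characters.

\subsubsection{Construction of a multiplier}
For $A>0$ let $B(A)$ be the supremum of $\|\Psi(h)\|_{\A}$ over all real $1$-periodic trigonometric polynomials $h$ of one variable with $\|h\|_{\A}\le A$. We claim that $B(A)<\infty$.

Let $h_1,h_2,\dots$ be any sequence of such polynomials. Fix $n_0\in\Z^d$ with $|n_0|\ge10\sqrt d$, and choose integers $k_0<k_1<\cdots$ with $2^{k_j-k_{j-1}}\ge4(1+\deg h_j)$. Put
\[
m_j(\xi):=\zeta(\xi-n_0)h_j(\xi_1),\qquad m:=\sum_{j\ge1}m_j(2^{-k_j}\cdot).
\]
The terms of this sum are real and have disjoint supports. Each is the product of a dilate of a fixed bump function and the symbol of an $l^p$ combination of translations. So each has quasi-norm $\lesssim A$ in $\M$.

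We show that $m\in\M$ by means of Lemma \ref{blocks}. Given $\mu\in\Z$, let $j_0$ be the first index for which the support of $\zeta(2^{\mu-k_j}\cdot-n_0)$ meets $\{|\xi|\ge4\}$. Then $2^{\mu-k_{j_0}}\lesssim1$. The terms of $m(2^\mu\cdot)$ with $j<j_0$ annihilate every block, and the term $j=j_0$ has just been estimated. Let $\tau$ be the sum of the remaining terms. For $j>j_0$ we have $2^{\mu-k_j}(1+\deg h_j)\lesssim1$, and hence $\|\tau\|_{C^N}\lesssim A$. Each dyadic annulus meets boundedly many of the supports, so $\|\tau\|_{\B}\lesssim A$. Lemma \ref{smooth} now gives $\|T_\tau a\|_F\lesssim A$ for all blocks $a$. Thus $m\in\M$.

By hypothesis $\Psi(m)\in\M$. Apply the multipliers $\Psi(m(2^{k_j}\cdot))$ to the fixed function $\chi(\cdot-n_0)^\vee$. We find that the functions
\[
g_j:=\big(\chi(\xi-n_0)\Psi(h_j(\xi_1))\big)^\vee
\]
are bounded in $L^p$. The values $g_j(l,0,\dots,0)$, $l\in\Z$, are the Fourier coefficients of $\Psi(h_j)$. So \eqref{pp} gives $\sup_j\|\Psi(h_j)\|_{\A}<\infty$. Since the sequence was arbitrary, $B(A)<\infty$.

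\subsubsection{Estimates for the derivatives of $\Psi$}
The bound $\|\Psi(h)\|_{\A}\le B(A)$ extends to real trigonometric polynomials $h$ in any number $M$ of variables with $\|h\|_{\A}\le A$. Indeed, apply it to $h^{(\nu)}(x):=h(\nu x,\nu^2x,\dots,\nu^Mx)$ for $\nu\in\mathbb N$. Approximating $\Psi(h)$ uniformly by trigonometric polynomials, one sees that for each $\alpha\in\Z^M$ the coefficient of $\Psi(h^{(\nu)})$ at $\sum_i\alpha_i\nu^i$ tends to the coefficient of $\Psi(h)$ at $\alpha$ as $\nu\to\infty$. Distinct $\alpha$ give distinct frequencies for large $\nu$, so Fatou's lemma applies.

Fix $n\ge0$, and let $M\ge n$ be large, $\delta:=AM^{-1/p}$, and $|x|\le A$. The polynomial $h:=x+2\delta\sum_{i=1}^M\cos\theta_i$ satisfies $\|h\|_{\A}^p\le3A^p$. Let $b_M(x)$ be the coefficient of $e^{i(\theta_1+\dots+\theta_n)}$ in $\Psi(h)$. By symmetry this coefficient occurs at $\binom Mn$ frequencies. With $B:=B(3^{1/p}A)$ we conclude that
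\begin{equation}\label{coef}
\delta^{-n}|b_M(x)|\le BA^{-n}\Big(M^n\Big/\binom Mn\Big)^{1/p},\qquad|x|\le A .
\end{equation}
For smooth $g$, integration by parts gives
\[
\frac1{2\pi}\int_0^{2\pi}g(x+2\delta\cos\theta)e^{-i\theta}d\theta=\frac{\delta}{\pi}\int_0^{2\pi}g'(x+2\delta\cos\theta)\sin^2\theta\,d\theta .
\]
Using this in $\theta_1,\dots,\theta_n$, we see that $\delta^{-n}b_M=\Psi^{(n)}*\pi_M$ in the sense of distributions. Here $\pi_M$ is a probability measure supported in $[-2\delta M,2\delta M]$. Since $p<1$, we have $\delta M\to0$, and so $\delta^{-n}b_M\to\Psi^{(n)}$ in distributions as $M\to\infty$. The right side of \eqref{coef} tends to $BA^{-n}(n!)^{1/p}$. Hence
\[
\|\Psi^{(n)}\|_{L^\infty(-A,A)}\le BA^{-n}(n!)^{1/p}
\]
for all $n\ge0$ and $A>0$, where $B$ does not depend on $n$. Thus $\Psi$ is smooth and satisfies \eqref{gevrey}.

\end{document}
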